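\documentclass[a4paper]{jpconf}
\usepackage{amsmath, amssymb}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title{Membrane Paradigm and Holographic Hydrodynamics Beyond Viscous Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two identities for the shear stress of fluids dual to Einstein gravity with arbitrary neutral scalars and abelian gauge fields. They hold to all orders in time derivatives, at any charge density, and without conformal symmetry. The first says that the stress in a homogeneous flow is an odd functional of the shear. The second fixes the coupling of shear to vorticity in terms of two-point functions of the fluid at rest. Together they give universal relations among transport coefficients at every order beyond the first. At second order they prove the Haack--Yarom relation $2\eta\tau_\pi-4\lambda_1-\lambda_2=0$ for all these fluids. We also prove a sharp bound, which in four dimensions reads $\lambda_2\le-4\ln2\,\eta^2/(\epsilon+p)$.
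\end{abstract}

\section{Introduction}

The membrane paradigm \cite{membrane} describes a black hole horizon as a viscous fluid, and the fluid-gravity correspondence \cite{BHMR,BRSSS} relates this fluid to the hydrodynamics of a dual field theory. Eling, Neiman and Oz \cite{ENO} showed that the Gauss-Codazzi equations of the horizon already give the boundary hydrodynamics at viscous order, with $\eta/s=1/4\pi$. They noted that their construction does not capture the full dynamics at higher orders. There the transport coefficients depend on the geometry outside the horizon, and one may ask how much universality survives.

At second order a universal relation is known,
\begin{align}
2\eta\tau_\pi-4\lambda_1-\lambda_2=0. \label{HY}
\end{align}
It was observed in \cite{EHKY} and proved by Haack and Yarom \cite{HY} for charged \emph{conformal} fluids with two-derivative duals. For the neutral conformal fluid it splits into two relations involving the curvature coupling $\kappa$ \cite{HLR}, and it has recently been recovered from the cubic effective action \cite{ACV}. Without conformal symmetry it has been checked in models that descend from a higher-dimensional conformal fluid \cite{KS,WCH}. The strongest result we know of is due to Kleinert and Probst \cite{KP}, who treated neutral four-dimensional fluids deformed by an operator of dimension three. They proved $2\eta\tau_\pi-\lambda_2=2(\kappa-\kappa^*)$ for these fluids. They established \eqref{HY} at leading order in the deformation, and found numerically that it persists along two families of flows. The general non-conformal case has, to our knowledge, remained open, as has the question \cite{GK} of whether universal relations exist at third order.

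Here we settle both questions for the theories \eqref{action} below. We follow the stress of a membrane as it is moved from the horizon to the boundary, as in \cite{IL,BKLS}, but include the nonlinear couplings of the shear to itself and to vorticity. This gives two exact identities, \eqref{odd} and \eqref{rot}. Their lowest terms imply \eqref{HY}, and their higher terms give $\lfloor m/2\rfloor+1$ relations at each derivative order $m\geq2$. The convexity properties of the black brane then give the bound \eqref{bound}.

\section{Membrane Geometry}

The bulk has dimension $d+1$, with $d\ge4$, and we write $n=d-1$. In units $16\pi G_N=1$ the Lagrangian is
\begin{align}
\mathcal L=R-\tfrac12\mathcal G_{IJ}(\phi)\,\partial_A\phi^I\partial^A\phi^J-V(\phi)-\tfrac14F_{AB}\cdot Y(\phi)F^{AB}. \label{action}
\end{align}
There may be any number of neutral scalars and abelian gauge fields, and a dot contracts the gauge field labels. The matrices $\mathcal G$ and $Y$ are positive definite, and the functions are otherwise arbitrary. The Einstein equations are
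\begin{align}
R_{AB}=\tfrac12\mathcal G_{IJ}\partial_A\phi^I\partial_B\phi^J+\tfrac12F_{AC}\cdot YF_B{}^C+\tfrac1n\left(V-\tfrac14F_{CD}\cdot YF^{CD}\right)g_{AB}. \label{Einstein}
\end{align}

We split the coordinates into $y^a=(t,r)$ and $n$ spatial coordinates $x^i$, and consider
\begin{align}
ds^2&=q_{ab}dy^ady^b+\Sigma^2\gamma_{ij}(dx^i+N^i)(dx^j+N^j),\qquad \det\gamma=1, \label{ansatz}\\
A&=A_ady^a+\alpha_i(dx^i+N^i),\qquad N^i=(M_a)^i{}_j\,x^jdy^a,\qquad \alpha_i=\alpha_{ij}x^j . \nonumber
\end{align}
The fields $q,\Sigma,\gamma,A_a,\phi$ and the matrices $M_a,\alpha$ depend only on $y$, and $M_a$ is traceless. We work exactly when $M=\alpha=0$, and otherwise to first order in $M$ and $\alpha$.

The configuration with $M=\alpha=0$ is invariant under $x\to-x$. In the linearized equations, $N^i$ and $\alpha_i$ therefore carry an odd number of $x$-derivatives if the equation has zero or two spatial indices, and an even number if it has one. Equations of the first kind are thus independent of $x$. Equations of the second kind are the same as for $x$-independent $N^i$ and $\alpha_i$.

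Under $x\to\Lambda(y)x$ with $\det\Lambda=1$, the matrix $M_a$ transforms as a connection, as in a Scherk--Schwarz reduction \cite{SS}. The covariant shear of the spatial slices is the traceless matrix
\begin{align}
X_a=\gamma^{-1}\left(\partial_a\gamma-\gamma M_a-M_a^T\gamma\right), \label{X}
\end{align}
and its covariant derivative is $\mathcal D_a=\nabla_a+[M_a,\,\cdot\,]$. In the frame $(dy^a,dx^i+N^i)$ one has
\begin{align}
R^i{}_j&=-\frac{\nabla^2\Sigma^n}{n\Sigma^n}\,\delta^i_j-\frac1{2\Sigma^n}\mathcal D_a(\Sigma^nX^a)^i{}_j, &
R_{ab}&=R_{ab}[q]-\frac n\Sigma\nabla_a\nabla_b\Sigma-\frac14\trace X_aX_b . \label{Ricci}
\end{align}
For $M=0$ these are the standard formulas for a torus reduction. Covariance fixes the terms linear in $M$, up to a term linear in its curvature. That curvature is antisymmetric in $a,b$, so it can appear in neither expression.

The traceless $ij$ part of the right-hand side of \eqref{Einstein} is quadratic in $\alpha$. To our accuracy, then,
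\begin{align}
\mathcal D_a\left(\Sigma^nX^a\right)=0 \label{cons}
\end{align}
for any matter content in \eqref{action}.

We place a membrane at $r=r_c$. On it we fix the induced metric, set $N^i=\alpha_i=0$, and hold the scalars constant. The traceless spatial part $\pi^i{}_j$ of its Brown--York tensor is proportional to the normal component of $X_a$, with a coefficient built from $q$ and $\Sigma$. We use the standard holographic dictionary \cite{dHSS}: the field theory stress tensor is the $r_c\to\infty$ limit of the rescaled Brown--York tensor plus the variation of a local covariant functional of the induced fields. We derive each identity at finite $r_c$ and then examine these counterterms.

\section{AdS Black Brane and Homogeneous Flows}

The equilibrium state is an asymptotically AdS black brane with a non-degenerate horizon at $r=r_h$,
\begin{align}
ds^2=-fdt^2+\frac{dr^2}f+\Sigma^2dx^2,\qquad f=\Sigma^2B,\qquad A=A_t(r)dt .
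\end{align}
We normalize $B(r_c)=1$, and take $A_t(r_h)=0$ and $A_t(r_c)=\mu$. The charge density $\rho=\Sigma^nYA_t'$ is independent of $r$. The radial null component of \eqref{Einstein} and the combination $R^t{}_t-R^x{}_x$ give
\begin{align}
\Sigma''=-\frac\Sigma{2n}\mathcal G_{IJ}\phi^{I\prime}\phi^{J\prime},\qquad Q\equiv\Sigma^{n+2}B'=sT+\rho\cdot A_t . \label{bg}
\end{align}
The integration constant follows from $s=4\pi\Sigma_h^n$ and $f'(r_h)=4\pi T$. On the membrane $Q$ equals the enthalpy density $w=\epsilon+p$.

For perturbations of this solution the rescaled stress is $\pi=-\Sigma^nX^r$. In ingoing coordinates $X^r=fX_r+X_t$, so regularity on the future horizon requires $X^r=X_t$ there. This is the membrane law of \cite{membrane,ENO}, with viscosity $\eta=\Sigma_h^n=s/4\pi$.

Now consider a general homogeneous solution, $M=\alpha=0$, which may be far from equilibrium. Here $X_a=\gamma^{-1}\partial_a\gamma$. The matrix $\gamma$ obeys \eqref{cons}. It enters the remaining Einstein equations only through $\trace X_aX_b$, and does not enter the matter equations. This is the familiar $SL(n)/SO(n)$ sigma model of a torus reduction \cite{Maison}. The inversion
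\begin{align}
\gamma\to\gamma^{-1},\qquad X_a\to-X_a^T \label{inv}
\end{align}
preserves both \eqref{cons} and $\trace X_aX_b$. It is an analogue of scale factor duality \cite{Veneziano}. It maps solutions to solutions with the same $q,\Sigma,A_a$ and $\phi$, hence with the same horizon, energy density and charge density, and it sends $\pi\to-\pi^T$.

To express this in fluid terms, let the boundary metric be $-dt^2+\gamma_{ij}(t)dx^idx^j$, with the fluid initially in equilibrium at $\gamma=1$. The velocity is $u=\partial_t$ and the shear $\sigma_{\mu\nu}=2\nabla_{\langle\mu}u_{\nu\rangle}$ is $\sigma=\gamma^{-1}\dot\gamma$. Introduce the parallel-propagated orthonormal frame $\mathcal V$, which obeys $\gamma=\mathcal V^T\mathcal V$ and $\dot{\mathcal V}=\frac12\hat\sigma\mathcal V$. In this frame the shear and stress are the symmetric matrices $\hat\sigma=\mathcal V\sigma\mathcal V^{-1}$ and $\hat\pi=\mathcal V\pi\mathcal V^{-1}$. The inversion acts as $\mathcal V\to(\mathcal V^T)^{-1}$, which reverses both matrices and preserves the initial state. As functionals of the shear history, the stress and energy density therefore satisfy
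\begin{align}
\boxed{\ \hat\pi[-\hat\sigma]=-\hat\pi[\hat\sigma],\qquad \epsilon[-\hat\sigma]=\epsilon[\hat\sigma].\ } \label{odd}
\end{align}

The counterterms respect this result. Through three derivatives, their traceless part is a multiple of the traceless Ricci tensor of the boundary, $\frac12\dot\sigma$, which transforms like $\pi$. In $d=4$ the other counterterms are quadratic in the curvature. Modulo the Euler density they are built from $R^2$ and $R_{\mu\nu}R^{\mu\nu}$, which are invariant under \eqref{inv}. Thus \eqref{odd} is exact in $d=4$. In $d>4$ it holds up to state-independent contact terms with at least four derivatives.

As an application, let $\pi=G(\omega)h$ be the linear response to $\gamma=1+h$ at frequency $\omega$. To second order $\hat\sigma=\partial_t(h-\frac12h^2)$, and by \eqref{odd} $\hat\pi$ has no term quadratic in $\hat\sigma$. Turn on $h_{xz}$ at frequency $\omega_1$ and $h_{yz}$ at frequency $\omega_2$. The bilinear term in $T^{ij}=[\mathcal V^{-1}(p+\hat\pi)(\mathcal V^T)^{-1}]^{ij}$ is then
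\begin{align}
T^{xy}=\left\{p-\tfrac12\left[G(\omega_1)+G(\omega_2)+G(\omega_1+\omega_2)\right]\right\}h_{xz}h_{yz}. \label{3pt}
\end{align}
This retarded three-point function is the one used in the Kubo formula for $\lambda_1$ \cite{KP,AVWX}. We see that it is fixed by the two-point function at all frequencies.

\section{Rotating Flows}

Next we let the fluid rotate slowly, with velocity $v=\Omega x$ for an antisymmetric matrix $\Omega$, and apply a small shear source
\begin{align}
h=\psi(r)\,e^{-i\omega t}\,\mathsf e,\qquad [\Omega,\mathsf e]=-i\nu\,\mathsf e .
\end{align}
The constant matrix $\mathsf e$ is symmetric and traceless, and $\nu$ is the angular velocity times the spin of $\mathsf e$ along the rotation axis. We keep terms of order $h$, $\Omega$ and $h\Omega$. No scalar can be formed at these orders, since $\trace\Omega=\trace\mathsf e=\trace(\mathsf e\Omega)=0$. Hence $q,\Sigma,A_a$ and $\phi$ keep their equilibrium values.

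Define $E=\partial_rN_t-\partial_tN_r$. For $x$-independent vector perturbations, the quadratic part of \eqref{action} is
\begin{align}
L=\tfrac12\Sigma^{n+2}E^T\gamma E+\rho\cdot\alpha^TE-\tfrac12\Sigma^{n-2}\,\partial_a\alpha^T\cdot Y\gamma^{-1}\partial^a\alpha . \label{Lvec}
\end{align}
Its equations of motion are
\begin{align}
\Sigma^{n+2}\gamma E+\rho\cdot\alpha=\text{const},\qquad \partial_a\left(\Sigma^{n-2}Y\gamma^{-1}\partial^a\alpha\right)+\rho E=0 . \label{vec}
\end{align}
As explained in Section 2, the same equations hold for the matrices $\alpha$ and $E=\partial_rM_t-\partial_tM_r$. At order $\Omega$, \eqref{bg} shows that they are solved by the locally boosted brane,
\begin{align}
M^{(0)}=-(1-B)\,\Omega\,dt,\qquad E^{(0)}=B'\Omega,\qquad\alpha^{(0)}=(\mu-A_t)\,\Omega .
\end{align}
The constant in \eqref{vec} is $w\Omega$. It has no correction at frequency $\omega\neq0$.

From now on we suppress the factor $e^{-i\omega t}$ and write
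\begin{align}
X_t=U(r)\,\mathsf e,\qquad\Sigma^nX^r=P(r)\,\mathsf e .
\end{align}
At $\Omega=0$ we have $U=-i\omega\psi$ and $P=\Sigma^nf\psi'$. At order $h\Omega$, using $\Sigma^{n-2}fY\alpha^{(0)\prime}=-B\rho\,\Omega$, equations \eqref{vec} become
\begin{align}
E^{(1)}=-B'\psi\,\mathsf e\Omega-\frac{\rho\cdot\alpha^{(1)}}{\Sigma^{n+2}},\qquad
\partial_a\left(\Sigma^{n-2}Y\partial^a\alpha^{(1)}\right)+\rho\,(B\psi)'\,\mathsf e\Omega+\rho E^{(1)}=0 .
\end{align}
Eliminating $E^{(1)}$ gives $\alpha^{(1)}=-\chi\,\mathsf e\Omega$, where $\chi$ is the ingoing solution of
\begin{align}
\left(\Sigma^{n-2}fY\chi'\right)'+\frac{\omega^2}f\Sigma^{n-2}Y\chi-\frac{\rho\,(\rho\cdot\chi)}{\Sigma^{n+2}}=\frac{\rho\,P}{\Sigma^{n+2}},\qquad\chi(r_c)=0 . \label{chi}
\end{align}
We will not need to solve this equation.

Expanding \eqref{X} gives $X_a=\mathcal D_ah-M^{(1)}_a-M^{(1)T}_a$. Its covariant curl is therefore
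\begin{align}
\mathcal D_rX_t-\mathcal D_tX_r=[E^{(0)},h]-E^{(1)}-E^{(1)T}=\frac{\rho\cdot\chi}{\Sigma^{n+2}}\,[\Omega,\mathsf e].
\end{align}
On the polarization $\mathsf e$, the operator $\mathcal D_t$ acts as $-i\hat\omega$ with $\hat\omega=\omega-\nu(1-B)$. The curl equation and \eqref{cons} then read
\begin{align}
U'=-\frac{i\hat\omega P}{\Sigma^nf}-\frac{i\nu\,\rho\cdot\chi}{\Sigma^{n+2}},\qquad P'=-\frac{i\hat\omega\Sigma^nU}f . \label{sysrot}
\end{align}
Conversely, for $\omega\ne0$ a solution of \eqref{sysrot} determines $h$ through $X_t$. The connection $M^{(0)}$ is made regular on the future horizon by an $r$-dependent rotation, which multiplies $U$ and $P$ by a common factor. The horizon condition is thus $P/U=\eta$. On the membrane $U\mathsf e=\dot h$, so
\begin{align}
\pi=-Z\,\dot h,\qquad Z=P/U\,\big|_{r_c}.
\end{align}
We call this frequency-dependent viscosity $Z_{\rm rot}(\omega,\nu)$.

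We compare it with the response of the fluid at rest to sources with momentum $k$ along $z$. Define $Z_\perp(\omega,k^2)$ and $Z_\parallel(\omega,k^2)$ by $T^y{}_x=-Z_\perp\dot h_{xy}$ and $T^z{}_x=-Z_\parallel\dot h_{xz}$. All three viscosities reduce to the same function $Z(\omega)$ at $k=\nu=0$.

The perturbation $h_{xy}$ obeys the massless scalar equation, which is
\begin{align}
U'=-\frac{i\omega P}{\Sigma^nf},\qquad P'=-\frac{i\omega\Sigma^nU}f+\frac{ik^2}\omega\Sigma^{n-2}U . \label{sysperp}
\end{align}

For $h_{xz}$ we replace $dx$ by $dx+N_tdt+N_rdr+N_zdz$ and turn on $\alpha_x=\alpha$. Set $U=\partial_tN_z-\partial_zN_t$ and $P=\Sigma^nf(\partial_rN_z-\partial_zN_r)$. The Lagrangian is \eqref{Lvec} at $\gamma=1$ plus
\begin{align}
\frac{\Sigma^nU^2}{2f}-\frac{P^2}{2\Sigma^nf}-\tfrac12\Sigma^{n-4}\partial_z\alpha\cdot Y\partial_z\alpha .
\end{align}
Varying $N_r$ gives $\Sigma^{n+2}E+\rho\cdot\alpha=-kP/\omega$. Substituting this into the $\alpha$ equation gives $\alpha=(k/\omega)\chi+O(k^3)$, with the \emph{same} function $\chi$ as in \eqref{chi}. The Bianchi identity $U'=-i\omega P/(\Sigma^nf)-ikE$ and the $N_z$ equation then become, through order $k^2$,
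\begin{align}
U'=-\frac{i\omega P}{\Sigma^nf}+\frac{ik^2}\omega\,\frac{P+\rho\cdot\chi}{\Sigma^{n+2}},\qquad P'=-\frac{i\omega\Sigma^nU}f . \label{syspar}
\end{align}

The systems \eqref{sysrot}, \eqref{sysperp} and \eqref{syspar} are perturbations of a single system. Take $\mathrm{Im}\,\omega>0$, so that ingoing solutions vanish at the horizon as a positive power of $r-r_h$, with at most a logarithm at first order in the perturbation. The unperturbed equation for $\psi$ and the homogeneous form of \eqref{chi} then have no ingoing solution vanishing at $r_c$. Indeed, multiplying by the complex conjugate and integrating would make $\omega^2$ real and non-negative. So $U(r_c)\ne0$ and $\chi$ is unique.

If small terms $S_U$ and $S_P$ are added to the equations for $U'$ and $P'$, the first-order changes obey $(U\delta P-P\delta U)'=US_P-PS_U$. The bracket vanishes at the horizon, and hence
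\begin{align}
\delta Z=\langle US_P-PS_U\rangle,\qquad\langle\,\cdots\rangle\equiv\frac1{U(r_c)^2}\int_{r_h}^{r_c}dr\,(\cdots).
\end{align}
Only three integrals of the unperturbed solution occur:
\begin{align}
I_1=\left\langle\frac{\Sigma^nU^2-\Sigma^{-n}P^2}f\right\rangle,\qquad I_2=\left\langle\Sigma^{n-2}U^2\right\rangle,\qquad I_3=\left\langle\frac{P(P+\rho\cdot\chi)}{\Sigma^{n+2}}\right\rangle .
\end{align}
A shift of $\omega$ and the $k^2$ terms in \eqref{sysperp} and \eqref{syspar} give
\begin{align}
\partial_\omega Z=-iI_1,\qquad\omega\,\partial_{k^2}Z_\perp=iI_2,\qquad\omega\,\partial_{k^2}Z_\parallel=-iI_3 .
\end{align}
For the rotation, using $B/f=\Sigma^{-2}$ in \eqref{sysrot}, the sources are
\begin{align}
S_U=\frac{i\nu P}{\Sigma^nf}-i\nu\,\frac{P+\rho\cdot\chi}{\Sigma^{n+2}},\qquad S_P=\frac{i\nu\Sigma^nU}f-i\nu\Sigma^{n-2}U ,
\end{align}
so that $\partial_\nu Z_{\rm rot}=i(I_1-I_2+I_3)$. The four derivatives sum to zero:
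\begin{align}
\boxed{\ \partial_\nu Z_{\rm rot}+\partial_\omega Z+\omega\,\partial_{k^2}\left(Z_\perp+Z_\parallel\right)=0\qquad\text{at }k=\nu=0.\ } \label{rot}
\end{align}
The identity extends to other frequencies by analytic continuation.

It remains to check the counterterms. They do not depend on $\nu$, because the induced fields do not. By covariance, their linear response in these channels is the transverse spin-two projector times a polynomial $g(\xi)$, where $\xi=\omega^2-k^2$. They therefore add $g/\omega$ to $iZ_\perp$ and $\omega g/\xi$ to $iZ_\parallel$. Their contribution to the left side of \eqref{rot} is proportional to
\begin{align}
\left(2g'-g/\omega^2\right)-g'+\left(-g'+g/\omega^2\right)=0 .
\end{align}
Thus \eqref{rot} holds for the renormalized stress tensor, in any dimension $d\ge4$ and any scheme.

\section{Second-Order Hydrodynamics}

In the Landau frame, the transverse traceless stress of a general fluid is \cite{BRSSS,Romatschke,EHKY}
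\begin{align}
\pi^{\mu\nu}={}&-\eta\sigma^{\mu\nu}+\eta\tau_\pi\left(D\sigma^{\langle\mu\nu\rangle}+\tfrac1n\theta\sigma^{\mu\nu}\right)+\kappa R^{\langle\mu\nu\rangle}-\kappa_uu_\alpha u_\beta R^{\alpha\langle\mu\nu\rangle\beta}\nonumber\\
&+\lambda_1\sigma^{\langle\mu}{}_\lambda\sigma^{\nu\rangle\lambda}+\lambda_2\sigma^{\langle\mu}{}_\lambda\varpi^{\nu\rangle\lambda}+\lambda_3\varpi^{\langle\mu}{}_\lambda\varpi^{\nu\rangle\lambda}+\dots \label{const}
\end{align}
Here $D=u\cdot\nabla$, $\theta=\nabla\cdot u$, and $\varpi_{\mu\nu}$ is the transverse part of $\nabla_{[\mu}u_{\nu]}$. The omitted second-order terms contain $\theta$, transverse gradients of $T$ or $\mu$, or an external field strength. They do not contribute to our flows at the orders used below. For a conformal fluid $\kappa_u=(d-2)\kappa$, while in the four-dimensional notation of \cite{KP} $\kappa_u=2(\kappa-\kappa^*)$.

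On a homogeneous flow $R^i{}_j=\frac12\dot\sigma$ and $u_\alpha u_\beta R^{\alpha i}{}_j{}^\beta=\frac12\dot\sigma+\frac14\sigma^2$. Equation \eqref{const} becomes
\begin{align}
\hat\pi=-\eta\hat\sigma+c\,\partial_t\hat\sigma+\left(\lambda_1-\tfrac14\kappa_u\right)(\hat\sigma^2)_{\rm traceless},\qquad c\equiv\eta\tau_\pi+\tfrac12(\kappa-\kappa_u).
\end{align}
The last structure is non-zero for $n\ge3$ and is even in $\hat\sigma$. Therefore \eqref{odd} requires
\begin{align}
4\lambda_1=\kappa_u . \label{rel1}
\end{align}

To use \eqref{rot}, we evaluate the three viscosities from \eqref{const}. The source $h_{xy}$ does not move the fluid, and one finds directly
\begin{align}
Z_\perp=\eta+ic\,\omega-\frac{i\kappa k^2}{2\omega}+\dots \label{Zperp}
\end{align}
For the source $h_{xz}$, momentum conservation gives $u_x=k\pi_{xz}/(\omega w)$, and the shear is $\sigma_{xz}=\dot h+iku_x$. The curvature terms do not depend on $k$. Hence
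\begin{align}
\omega\,\partial_{k^2}Z_\parallel=-\frac{i\eta^2}w+O(\omega).
\end{align}

In the rotating flow, write $u_i=W_{ij}x^j$. The momentum density $T^t{}_i=wu_i+\pi^j{}_iu_j$ is conserved and equals $w(\Omega x)_i$, so $W=\Omega-\pi\Omega/w$. At $x=0$, to leading order in derivatives,
\begin{align}
\sigma=\dot h+W+W^T=\dot h+\frac{[\Omega,\pi]}w=\left(1+\frac{i\nu\eta}w\right)\dot h .
\end{align}
The vorticity is $\varpi=-\Omega$, so the $\lambda_2$ term in \eqref{const} is $-\frac12\lambda_2[\Omega,\sigma]=\frac i2\nu\lambda_2\sigma$. Together these give
\begin{align}
\partial_\nu Z_{\rm rot}=\frac{i\eta^2}w-\frac{i\lambda_2}2+O(\omega).
\end{align}
The terms $\eta^2/w$ cancel in \eqref{rot}, leaving
\begin{align}
\lambda_2=2c-\kappa=2\eta\tau_\pi-\kappa_u . \label{rel2}
\end{align}
Eliminating $\kappa_u$ between \eqref{rel1} and \eqref{rel2} gives the Haack--Yarom relation \eqref{HY}, for every theory \eqref{action} and at any charge density. Equation \eqref{rel2} extends the identity proved in \cite{KP}. Equation \eqref{rel1} is the further relation that their numerical results required. For neutral conformal fluids the pair reduces to the one noted in \cite{HLR}.

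We can also determine the sign and minimal size of $2\eta\tau_\pi-4\lambda_1=\lambda_2$. By \eqref{sysperp}, the ratio $P/U$ obeys the flow equation of \cite{IL},
\begin{align}
Z_\perp'=-\frac{i\omega}f\left(\Sigma^n-\frac{Z_\perp^2}{\Sigma^n}\right)+\frac{ik^2}\omega\Sigma^{n-2},\qquad Z_\perp(r_h)=\eta .
\end{align}
Iterating once and comparing with \eqref{Zperp} gives $c=-\int dr\,(\Sigma^n-\eta^2\Sigma^{-n})/f$ and $\kappa=-2\int dr\,\Sigma^{n-2}$ on the membrane. The counterterms cancel in $2c-\kappa$, so we may take $r_c\to\infty$:
\begin{align}
\lambda_2=-2\int_{r_h}^\infty dr\,\frac{\Sigma^{2n}(1-B)-\eta^2}{\Sigma^{n+2}B}=-2\int_0^1\frac{dB}Q\,\frac{\Sigma^{2n}(1-B)-\eta^2}B . \label{l2}
\end{align}
The integral converges because $1-B=O(r^{-d})$. It agrees with the formula derived in \cite{HY} for conformal fluids.

Two monotonicity properties follow from \eqref{bg}. First, $Q'=\rho\cdot Y^{-1}\rho/\Sigma^n\ge0$, so $0<Q\le w$. Second, $\Sigma''\le0$, as in the holographic $c$-theorem \cite{FGPW}; since $\Sigma\to\infty$, this also gives $\Sigma'>0$. In terms of $\zeta=(\Sigma_h/\Sigma)^d$,
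\begin{align}
\frac{d(1-B)}{d\zeta}=\frac Q{d\,\Sigma_h^d\,\Sigma'} ,
\end{align}
which is non-decreasing in $r$ and hence non-increasing in $\zeta$. Thus $1-B$ is a concave function of $\zeta$. It equals $0$ at $\zeta=0$ and $1$ at $\zeta=1$, so $1-B\ge\zeta$. It follows that
\begin{align}
\Sigma^{2n}(1-B)-\eta^2\ \ge\ \eta^2\left[(1-B)^{2/d-1}-1\right]\ >\ 0\qquad(0<B<1).
\end{align}
We insert this and $Q\le w$ into \eqref{l2}. With $\Psi$ the digamma function, $\int_0^1dB\,[(1-B)^{z-1}-1]/B=\Psi(1)-\Psi(z)$, and we obtain
\begin{align}
\boxed{\ 2\eta\tau_\pi-4\lambda_1=\lambda_2\le-2\left[\Psi(1)-\Psi(2/d)\right]\frac{\eta^2}{\epsilon+p}.\ } \label{bound}
\end{align}
Equality requires $Q\equiv w$ and $\Sigma''\equiv0$, that is, $\rho=0$ and constant scalars. So the bound is saturated by the AdS--Schwarzschild brane and by no other. In $d=4$ it reads $\lambda_2\le-4\ln2\,\eta^2/(\epsilon+p)$. With $\epsilon+p=4\pi\eta T$, the saturating value is the known $\lambda_2=-\eta\ln2/(\pi T)$ of $\mathcal N=4$ Yang--Mills theory \cite{BHMR}.

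\section{Discussion}

The identities \eqref{odd} and \eqref{rot} constrain every order $m\ge2$ of the derivative expansion. On homogeneous flows, with the curvature expressed through the shear, the quadratic terms of order $m$ are the symmetric traceless products of $D^j\sigma$ and $D^l\sigma$ with $j\le l$ and $j+l=m-2$. There are $\lfloor m/2\rfloor$ of them, and \eqref{odd} sets all their coefficients to zero (up to contact terms if $d>4$ and $m\geq4$). The $\omega^{m-2}$ term of \eqref{rot} gives one more relation, which fixes the coefficient of $[\varpi,D^{m-2}\sigma]$.

These relations are independent and do not follow from covariance and conservation. Each of the listed structures can be added to a constitutive relation without changing the linear response, and at order $m$ it violates exactly one relation. In particular there are two such relations at third order, which answers the question raised in \cite{GK}. Terms of higher even degree in the shear are excluded by \eqref{odd} as well.

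The results have definite limits. They constrain the shear stress and do not determine all transport coefficients. Equation \eqref{rot} is linear in both the vorticity and the source. The relations involve curvature couplings, and we have eliminated these to obtain a flat-space relation only at second order. We have assumed unbroken gauge symmetry and have not included Chern--Simons terms. Finally, the two-derivative action is essential, since \eqref{HY} fails at second order in the Gauss--Bonnet coupling \cite{GS}.

Within this class, the universality seen at the horizon in \cite{ENO} extends to all orders in time derivatives. The individual coefficients depend on the whole bulk, but the horizon condition and the form of the radial equations are common to all the theories, and these suffice to relate them.

\end{document}
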